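\documentclass{amsart}
\usepackage[margin=3.5cm]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Upper bounds for biharmonic Neumann eigenvalues]{Upper bounds for the Neumann eigenvalues of the biharmonic operator: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Weyl-type upper bound of Colbois and Provenzano for the Neumann eigenvalues of the biharmonic operator on domains of manifolds with Ricci curvature bounded from below. The proof uses only Bochner's formula, Bishop's comparison theorem and the spectral theorem, and it removes the injectivity radius from the estimate. We also show that the term involving the area of the boundary cannot be dropped from the resulting bound in dimension at least five.
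\end{abstract}
\maketitle

\section{Introduction}

Throughout this note $(M,g)$ is a complete smooth Riemannian manifold of dimension $n\geq2$ with ${\rm Ric}\geq-(n-1)\kappa^2$, $\kappa\geq0$, and $\Omega\subset M$ is a bounded domain of class $C^1$. The Neumann problem for $\Delta^2$ on $\Omega$, introduced in this setting by Colbois and Provenzano \cite{CP}, is the eigenvalue problem for the quadratic form
$$
Q(u):=\int_\Omega\left(|D^2u|^2+{\rm Ric}(\nabla u,\nabla u)\right)dv,\qquad u\in H^2(\Omega).
$$
Its eigenvalues $\mu_1\leq\mu_2\leq\cdots\nearrow+\infty$ are the min-max values
\begin{equation}\label{minmax}
\mu_j=\min_{\substack{U\subset H^2(\Omega)\\ \dim U=j}}\ \max_{0\ne u\in U}\frac{Q(u)}{\int_\Omega u^2dv}.
\end{equation}

For Euclidean domains, Laptev \cite{laptev} proved that $\mu_j\leq A_n(j/|\Omega|)^{4/n}$, in agreement with Weyl's law. This is the fourth order version of Kr\"oger's inequality \cite{kroger} for the Neumann eigenvalues $m_j$ of the Laplacian. Bounds of Kr\"oger type for the biharmonic operator on spherical domains can be found in \cite{BLPS}. Under a lower bound on the Ricci curvature, the inequality $m_j\leq A_n(j/|\Omega|)^{2/n}+B_n\kappa^2$ is due to Buser \cite{buser79} for closed manifolds and to Colbois and Maerten \cite{CM} for domains.

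The general estimate for $\mu_j$ is \cite[Theorem 5.7]{CP}, which reads
\begin{equation}\label{CPbound}
\mu_j\leq A_n\left(\frac{j}{|\Omega|}\right)^{\frac4n}+B_n\frac{|\partial\Omega|^4}{|\Omega|^4}+\frac{C_n}{a^4},\qquad a:=\min\left\{\frac1\kappa,\frac{r_{inj,\Omega}}2\right\},
\end{equation}
where $r_{inj,\Omega}$ is the infimum over $\overline\Omega$ of the injectivity radius of $M$. The proof in \cite{CP}, the only one we know of, refines the decompositions of metric measure spaces by capacitors of \cite{CM,GNY,hassannezhad}. It then builds $H^2$ cut-off functions from distance functions, which requires two-sided bounds on their Laplacian and the control of boundary integrals. Small and large $j$, balls and annuli, and the dimensions $n\leq4$ and $n>4$ are treated separately.

Our purpose is to prove, with none of these steps, the stronger inequality
\begin{equation}\label{new}
\mu_j\leq A_n\left(\frac{j}{|\Omega|}\right)^{\frac4n}+B_n\frac{|\partial\Omega|^4}{|\Omega|^4}+C_n\kappa^4
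\end{equation}
(see Theorem \ref{main}). Since $\kappa\leq1/a$, it contains \eqref{CPbound}. For $\kappa=0$ it answers the first open problem in \cite[Remark 5.13]{CP}.

The proof rests on two observations. First, cut-off functions of class $H^2$ are not needed. We take Lipschitz functions and remove their high frequencies with respect to the Laplacian of $M$. Disjointness of the supports is lost, but this is harmless because the operation is linear. The price is that the Dirichlet energy has to be measured on all of $M$, and not only on $\Omega$. Second, this price is small at scales below $|\Omega|/|\partial\Omega|$, where $\Omega$ fills at least half of the ball around most of its points. Hence $j$ disjoint balls of a single radius suffice.

The individual tools are classical. Testing on disjoint balls goes back to Cheng \cite{cheng} and Buser \cite{buser79}. Regularization by a function of the Laplacian is used, through the heat semigroup, in Ledoux's proof \cite{ledoux} of Buser's inequality. Inequality \eqref{bochner} below is a form of the $L^2$ Calder\'on--Zygmund inequality, see \cite{GP}; for $\kappa=0$ it is also used in \cite[Theorem 5.11]{CP}. Lemma \ref{density} is essentially the pseudo-Poincar\'e inequality of Coulhon and Saloff-Coste \cite{CSC} for a characteristic function. We prove it in full by the device of halving geodesics, which comes from Buser \cite{buser82}, see also \cite{CC}. What is new here is their combination.

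It is conjectured in \cite[(1.8)]{CP} that \eqref{new} holds with $B_n=0$. This is proved there in several special cases, which we do not revisit, among them $\kappa=0$ and $n\leq4$. We show that the conjecture fails for $n\geq5$ (see Theorem \ref{example}).

Section \ref{pre} fixes the notation and states the classical facts that we use. Section \ref{bounds} contains the two lemmas, the proof of \eqref{new} and the counterexample.

\section{Preliminaries and notation}\label{pre}

We set $K:=(n-1)\kappa^2$ and $b:=4^n$. We write $|E|$ for the volume of $E\subset M$, or for its area if $E\subset\partial\Omega$, and $dv$, $d\sigma$ for the corresponding measures. The symbol $\|\cdot\|$ stands for the norm of $L^2(M)$, and $\omega_n$ for the volume of the Euclidean unit ball. Balls $B(q,r)$ are open balls of $M$, $\delta_q:={\rm dist}(q,\cdot)$, and ${\rm cut}(q)$ is the cut locus of $q$.

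Since $M$ is complete, $\Delta$ is essentially self-adjoint on $C_c^\infty(M)$, see \cite{strichartz}. Thus $C_c^\infty(M)$ is dense, for the graph norm, in the domain $\mathcal D$ of the self-adjoint Laplacian. A compactly supported Lipschitz function $f$ lies in the form domain, and its spectral measure $\rho_f$ with respect to $-\Delta$ satisfies $\|\nabla f\|^2=\int_0^\infty\xi\,d\rho_f(\xi)$.

For $u\in C_c^\infty(M)$, Bochner's formula integrates to
$$
\int_M\left(|D^2u|^2+{\rm Ric}(\nabla u,\nabla u)+K|\nabla u|^2\right)dv=\|\Delta u\|^2+K\|\nabla u\|^2.
$$
The integrand on the left is at least $|D^2u|^2\geq0$. Hence the right-hand side bounds $\int_\Omega|D^2u|^2dv$, and
\begin{equation}\label{bochner}
Q(u)\leq\|\Delta u\|^2+K\|\nabla u\|^2.
\end{equation}
As $\|\nabla u\|^2\leq\|u\|\|\Delta u\|$, restriction to $\Omega$ is continuous from the graph norm to $H^2(\Omega)$, where $Q$ is continuous. By density, every $u\in\mathcal D$ restricts to an element of $H^2(\Omega)$ and satisfies \eqref{bochner}.

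In polar coordinates $\exp_q(t\theta)$, $\theta\in\mathbb S^{n-1}\subset T_qM$, we write $dv=J_q(t,\theta)\,dt\,d\theta$, with $J_q:=0$ from the cut point on. Let $s_\kappa(t):=\sinh(\kappa t)/\kappa$ and $s_0(t):=t$. Bishop's theorem \cite[Chapter III]{chavel} states that $J_q(t,\theta)/s_\kappa(t)^{n-1}$ is non-increasing in $t$ and at most $1$. Let $r>0$ satisfy $4\kappa r\leq1$. Then $t\leq s_\kappa(t)\leq2t$ on $(0,4r]$, so that
\begin{equation}\label{jac}
J_q(t,\theta)\leq4^{n-1}J_q(s,\theta)\qquad\text{for }0<t/2\leq s\leq t\leq4r,
\end{equation}
and $J_q(t,\theta)\leq(2t)^{n-1}$ for $t\leq4r$. Integrating these two inequalities, the first one with $t=2s$, we get
\begin{equation}\label{vol}
|B(q,2r)|\leq b\,|B(q,r)|,\qquad|B(q,4r)|\leq\omega_n(8r)^n.
\end{equation}

\section{Upper estimates for the eigenvalues}\label{bounds}

\subsection{Lipschitz test functions}
The first lemma reduces the problem to an inequality for first derivatives. Note that the two integrals in \eqref{hyp} are taken over different sets.

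\begin{lem}\label{smoothing}
Let $\lambda>0$, and let $F$ be a linear space of compactly supported Lipschitz functions on $M$ whose restrictions to $\Omega$ form a space of dimension $j$. If
\begin{equation}\label{hyp}
\int_M|\nabla f|^2dv\leq\lambda\int_\Omega f^2dv\qquad\text{for all }f\in F,
\end{equation}
then $\mu_j\leq4\lambda(4\lambda+K)$.
\end{lem}

\begin{proof}
Let $\Pi$ be the spectral projection of $-\Delta$ on $L^2(M)$ for the interval $[0,4\lambda]$. Take $f\in F$ and set $u:=\Pi f\in\mathcal D$. Then
$$
\|f-u\|^2=\int_{(4\lambda,\infty)}d\rho_f\leq\frac{\|\nabla f\|^2}{4\lambda}\leq\frac14\int_\Omega f^2dv,
$$
and the triangle inequality in $L^2(\Omega)$ gives $\int_\Omega f^2dv\leq4\int_\Omega u^2dv$. In particular, the restrictions to $\Omega$ of the functions in $\Pi F$ form a subspace of $H^2(\Omega)$ of dimension at least $j$. Moreover, by \eqref{bochner} and \eqref{hyp},
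$$
Q(u)\leq\int_{[0,4\lambda]}(\xi^2+K\xi)\,d\rho_f(\xi)\leq(4\lambda+K)\|\nabla f\|^2\leq4\lambda(4\lambda+K)\int_\Omega u^2dv.
$$
The claim follows from \eqref{minmax}.
\end{proof}

\subsection{Balls which are half filled by the domain}
The second lemma is the only place where the area of the boundary enters.

\begin{lem}\label{density}
Let $r>0$ with $4\kappa r\leq1$, and let
$$
G:=\left\{x\in\Omega:|B(x,r)\cap\Omega|\geq\tfrac12|B(x,r)|\right\}.
$$
Then $|\Omega\setminus G|\leq4b^3r\,|\partial\Omega|$.
\end{lem}

\begin{proof}
For $q\in M$ let $B_q:=B(q,r)\setminus(\{q\}\cup{\rm cut}(q))$. Let $S_q$ be the set of those $y\in B_q$ for which the minimizing geodesic from $q$ to $y$ meets $\partial\Omega$ at some point $z$ with $\delta_q(z)\geq\delta_q(y)/2$. The set of pairs $\{(q,y):y\in S_q\}$ is closed in the open set $\{(q,y):y\in B_q\}$, hence measurable.

\smallskip
\noindent{\bf Step 1 (one base point).} For $\theta\in\mathbb S^{n-1}$, let $N(\theta)$ be the sum of $J_q(s,\theta)$ over all $s\in(0,r)$ with $\exp_q(s\theta)\in\partial\Omega$. The radial projection $\exp_q(s\theta)\mapsto\theta$, from $\partial\Omega\cap B_q$ to $\mathbb S^{n-1}$, has Jacobian $|\langle\nabla\delta_q,\nu\rangle|/J_q$, where $\nu$ is the unit normal. By the area formula,
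$$
\int_{\mathbb S^{n-1}}N(\theta)\,d\theta=\int_{\partial\Omega\cap B_q}|\langle\nabla\delta_q,\nu\rangle|\,d\sigma\leq|\partial\Omega\cap B(q,r)|.
$$
If a point of $S_q$ has polar coordinates $(t,\theta)$, then $\exp_q(s\theta)\in\partial\Omega$ for some $s\in[t/2,t]$, so $J_q(t,\theta)\leq bN(\theta)$ by \eqref{jac}. Integration in $t\in(0,r)$ and $\theta$ yields
\begin{equation}\label{shadow}
|S_q|\leq br\,|\partial\Omega\cap B(q,r)|.
\end{equation}

\noindent{\bf Step 2 (averaging).} Put $V(x):=|B(x,r)|$. By \eqref{vol}, $V(y)\leq bV(x)$ whenever ${\rm dist}(x,y)<r$. If $x\in\Omega$ and $y\in B_x\setminus\Omega$, then $x\in B_y$, and the minimizing geodesic between $x$ and $y$ meets $\partial\Omega$ in one of its two halves. Thus $y\in S_x$ or $x\in S_y$. Since cut loci have measure zero,
\begin{align*}
\frac{|\Omega\setminus G|}2\leq\int_\Omega\frac{|B(x,r)\setminus\Omega|}{V(x)}\,dv(x)
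&\leq\int_M\frac{|S_x|}{V(x)}\,dv(x)+\int_M\int_{S_y}\frac{dv(x)}{V(x)}\,dv(y)\\
&\leq2b\int_M\frac{|S_q|}{V(q)}\,dv(q).
\end{align*}
By \eqref{shadow} and Fubini's theorem, the last integral is at most
$$
br\int_{\partial\Omega}\int_{B(z,r)}\frac{dv(q)}{V(q)}\,d\sigma(z)\leq b^2r\,|\partial\Omega|,
$$
which proves the lemma.
\end{proof}

\subsection{The general estimate}
We can now state and prove the main result.

\begin{thm}\label{main}
Let $(M,g)$ be a complete smooth Riemannian manifold of dimension $n$ with ${\rm Ric}\geq-(n-1)\kappa^2$, $\kappa\geq0$, and let $\Omega\subset M$ be a bounded domain of class $C^1$. Then, for every $j\geq1$,
$$
\mu_j\leq A_n\left(\frac{j}{|\Omega|}\right)^{\frac4n}+B_n\frac{|\partial\Omega|^4}{|\Omega|^4}+C_n\kappa^4,
$$
with constants $A_n,B_n,C_n$ depending only on $n$. In particular, \eqref{CPbound} holds.
\end{thm}

\begin{proof}
Define $r>0$ by
\begin{equation}\label{radius}
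\frac1r:=\max\left\{8\left(\frac{2\omega_nj}{|\Omega|}\right)^{\frac1n},\ 8b^3\frac{|\partial\Omega|}{|\Omega|},\ 4\kappa\right\}.
\end{equation}
By Lemma \ref{density}, $|G|\geq|\Omega|/2$. By \eqref{vol}, every ball of radius $4r$ has volume at most $|\Omega|/(2j)$, so fewer than $j$ such balls cannot cover $G$. We can therefore choose, one after the other, points $p_1,\dots,p_j\in G$ at mutual distance at least $4r$.

Let $f_i:=\max\{2r-\delta_{p_i},0\}$. Since $p_i\in G$ and $f_i\geq r$ on $B(p_i,r)$,
$$
\int_M|\nabla f_i|^2dv\leq|B(p_i,2r)|\leq b\,|B(p_i,r)|\leq2b\,|B(p_i,r)\cap\Omega|\leq\frac{2b}{r^2}\int_\Omega f_i^2dv.
$$
The balls $B(p_i,2r)$ are disjoint and centered in $\Omega$. Hence the span of $f_1,\dots,f_j$ satisfies the hypotheses of Lemma \ref{smoothing} with $\lambda=2b/r^2$. As $K\leq(n-1)/(16r^2)\leq\lambda$, we obtain
$$
\mu_j\leq20\lambda^2=\frac{80\,b^2}{r^4}.
$$
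In view of \eqref{radius}, this is the stated inequality.
\end{proof}

\subsection{Manifolds with ${\rm Ric}\geq0$ and $n\geq5$}
This subsection is not needed for Theorem \ref{main}. It shows that one cannot take $B_n=0$ there, and so answers in the negative the second open problem in \cite[Remark 5.13]{CP}.

\begin{thm}\label{example}
For every $n\geq5$ there are complete metrics $g_\varepsilon$ on $\mathbb R^n$ with ${\rm Ric}\geq0$, and smooth bounded domains $\Omega_\varepsilon\subset(\mathbb R^n,g_\varepsilon)$, such that $\mu_2|\Omega_\varepsilon|^{4/n}\to+\infty$ as $\varepsilon\to0^+$.
\end{thm}

\begin{proof}
Fix a smooth non-increasing function $\varphi$ with $\varphi=1$ on $(-\infty,0]$, $\varphi=0$ on $[3,\infty)$ and $\varphi'=-1/3$ on $[1,2]$. For $0<\varepsilon<1/3$ set
$$
h(t):=\int_0^t\varphi\left(\frac{s-1}\varepsilon\right)ds,\qquad g_\varepsilon:=dt^2+h(t)^2g_{\mathbb S^{n-1}},\qquad\Omega_\varepsilon:=\{1+\varepsilon<t<1+2\varepsilon\}.
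$$
The metric is complete, and Euclidean near the origin. The eigenvalues of its Ricci tensor are
$$
-(n-1)\frac{h''}h\qquad\text{and}\qquad-\frac{h''}h+(n-2)\frac{1-(h')^2}{h^2}.
$$
They are non-negative because $h''\leq0$ and $0\leq h'\leq1$. On $\Omega_\varepsilon$ we have $1\leq h\leq2$ and $h''=-1/(3\varepsilon)$, hence ${\rm Ric}\geq1/(6\varepsilon)$. Thus $Q(u)\geq\frac1{6\varepsilon}\int_{\Omega_\varepsilon}|\nabla u|^2dv$, and the min-max principle gives $\mu_2\geq m_2/(6\varepsilon)$, as in \cite[Theorem 4.3]{CP}. Here $m_2$ is the first positive Neumann eigenvalue of the Laplacian on $\Omega_\varepsilon$.

For the product metric on $(1+\varepsilon,1+2\varepsilon)\times\mathbb S^{n-1}$ this eigenvalue equals $\min\{\pi^2/\varepsilon^2,n-1\}\geq1$. Since $1\leq h\leq2$, comparison with the product metric gives $m_2\geq2^{-n-1}$ and $|\Omega_\varepsilon|\geq n\omega_n\varepsilon$. Therefore $\mu_2|\Omega_\varepsilon|^{4/n}\geq c_n\varepsilon^{\frac4n-1}$ with $c_n>0$, and the exponent is negative for $n\geq5$.
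\end{proof}

\end{document}
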